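\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Dic}{\mathcal{D}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{A.\arabic{quoted}}

\title{Extracting structured dynamical systems from chaotic data without random initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for learning a high-dimensional governing equation rely on random initial data, or on mixing and nondegeneracy assumptions about an invariant measure. Data from a running system lie on an attractor, where these properties are rarely known. We prove that for polynomial systems with cyclic structure, chaos supplies the nondegeneracy. If the support of an ergodic, shift-invariant measure has dimension larger than the width of the dictionary plus the sparsity $s$, then $s+1$ velocities from one snapshot determine the equation almost surely. If the entropy is proportional to the number $n$ of variables and the large-$n$ limit is ergodic, then recovery is stable with constants independent of $n$. For chains with nondegenerate coupling we need no ergodicity: entropy gives an explicit small-ball inequality, and $O(s\log N)$ samples of one trajectory suffice for a dictionary of $N$ terms. The main tool is a Yomdin-type entropy bound whose error term is linear in $n$.
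\end{abstract}

\keywords{High Dimensional Systems, Model Selection, Sparsity, Exact Recovery, Extensive Chaos, Kolmogorov--Sinai Entropy}

\section{Introduction}\label{sec:introduction}

Sparse regression over a dictionary of candidate functions is a standard way to learn a governing equation from data \cite{BPK,Rudy,Schaeffer}. Its success depends on one property of the data: no short combination of the candidates may vanish, or nearly vanish, on the observed states. In high dimension, this property is usually obtained by making the states random. A system that can be observed but not restarted offers no such freedom. Its states lie on an attractor, their distribution may be singular, and its correlations are unknown. Experience suggests that chaotic data are nevertheless good data. The purpose of this work is to prove this for systems with translation structure.

Schaeffer, Tran and Ward \cite{STW} showed that about $s\log N$ short bursts from uniformly random initial states recover an $s$-term equation from $N$ candidates. They also proposed sampling a chaotic trajectory instead, a strategy that their recovery theorem does not cover. Schaeffer, Tran, Ward and Zhang \cite{STWZ} showed that if the system is cyclic, then one state with i.i.d.\ uniform entries suffices once $n/\log n\gtrsim s^2$. Guarantees along trajectories are known for three-dimensional Lorenz-like flows \cite{TW} and for circle maps \cite{KKS}. In higher dimension, Ho, Schaeffer, Tran and Ward \cite{HSTW} assume a concentration inequality and a nondegenerate stationary law. Pereira, Roque dos Santos and van Strien \cite{PRS} assume exponential mixing and an invariant measure close to a product measure.

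The closest work is that of Shumaylov et al.\ \cite{Shumaylov}. They prove that an analytic vector field on $\R^n$ is determined by one chaotic trajectory if the attractor has dimension greater than $n-1$, and by almost every approaching trajectory if it has dimension greater than $n-2$. Their stability theorem assumes an exponentially mixing measure supported on a set of uniqueness. They also observe numerically that the Lorenz 96 system becomes learnable at the onset of chaos. However, the computed dimension of that attractor is only a fraction of $n$ \cite{LE,KP}, so these dimension criteria do not explain the observation.

\subsection{Contributions of this Work.}

We keep the cyclic structure of \cite{STWZ} and replace its random state by a state on the attractor. No mixing rate, density or hyperbolicity is assumed in the following results.
\begin{itemize}
\item \emph{Exact recovery} (Theorem~\ref{thm:exact}). For an ergodic, shift-invariant measure and a dictionary on $2w+1$ neighboring sites, dimension greater than $2w+s+1$ suffices, whatever $n$ is. One snapshot and $s+1$ velocities then determine the equation.
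\item \emph{Conditioning independent of $n$} (Theorems~\ref{thm:limit} and~\ref{thm:smallball}). Suppose that the Kolmogorov--Sinai entropy is at least $hn$. Then the dictionary is uniformly well conditioned in two settings: for any local stencil if the large-$n$ limit is ergodic, and with explicit constants for chains whose coupling is rarely small. The second setting needs neither ergodicity nor the cyclic condition.
\item \emph{Stable recovery} (Theorem~\ref{thm:recovery}). In the first setting, $2s$ noisy samples from one snapshot suffice. In the second, for a cyclic chain, $O(s\log N)$ noisy samples from one trajectory suffice.
\end{itemize}
We also show that an ergodic, shift-invariant Sinai--Ruelle--Bowen (SRB) measure with $k$ positive Lyapunov exponents has a density on any $k$ consecutive sites (Proposition~\ref{prop:density}).

The idea is that a relation among the candidates lets one predict each coordinate from those to its left. The snapshot can then be compressed, which chaos forbids. The difficulty is that entropy is defined at arbitrarily fine resolution, while an approximate relation is only visible at a fixed one. Theorem~\ref{thm:entropy} connects the two, uniformly in $n$.

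Entropy is a hypothesis throughout. We do not prove that any particular model is chaotic, and our explicit stability constant is very small. Section~\ref{sec:problem} describes the setting, Section~\ref{sec:theory} contains the results and proofs, and Section~\ref{sec:examples} discusses examples and limitations.

\section{Problem Statement}\label{sec:problem}

Consider the system
\begin{equation*}
\dot u_j=f_j(u),\qquad j\in\Z_n,
\end{equation*}
where each $f_j$ is a real polynomial of degree at most $p$. Let $\Phi_t$ be the flow and let $\Lie=\sum_jf_j\partial_j$, so that $\frac{d}{dt}P(u(t))=\Lie P(u(t))$. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

The data are described by an invariant probability measure $\mu$ with compact support $X$. After rescaling the state and time, we assume that
\begin{equation}\label{eq:normal}
X\subset[-1,1]^n\qquad\text{and}\qquad\|f_j\|\le1\quad\text{for all }j.
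\end{equation}
Statements that are uniform in $n$ refer to this normalization, so they presuppose a bound on the amplitude that is uniform in $n$. The letter $C$ denotes a constant that depends only on $p$ and may change from line to line. Logarithms are natural.

\subsection{The Cyclic Condition and the Dictionary}

Let $P^{[j]}$ be the polynomial obtained from $P$ by adding $j$ to the index of every variable. The system is \emph{cyclic} if $f_j=F^{[j]}$ for a single polynomial $F$. The \emph{localized dictionary} $\Dic_w$, for $w\ge1$, consists of the $N\le(2w+2)^p$ monomials of degree at most $p$ in $u_{-w},\dots,u_w$. The \emph{full dictionary} consists of the monomials of degree at most $p$ in all $n$ variables. We assume that $F$ is a combination of at most $s$ candidates, with coefficient vector $c$.

A \emph{sample} is a pair $(t,j)$ of a time and a site. It contributes the row $(\phi^{[j]}(u(t)))_\phi$ to the dictionary matrix $A$ and the entry $\dot u_j(t)$ to the velocity vector $V$. Thus $Ac=V$.

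\subsection{Dimension and Entropy}

Let $\dim X$ be the upper box dimension of $X$, and let $h_\mu$ be the Kolmogorov--Sinai entropy of $\Phi_1$. Set $\lambda=p2^{p-1}$, which is a sup-norm Lipschitz constant for $f$ on the complex polydisc of radius $2$. Then
\begin{equation}\label{eq:hdim}
h_\mu\le\lambda\dim X\le\lambda n
\end{equation}
by \cite[Theorem 3.2.9]{KH} and the variational principle. Chaos is called \emph{extensive} if $h_\mu\ge hn$ with $h>0$ independent of $n$. For an SRB measure, $h_\mu$ is the sum of the positive Lyapunov exponents, so it can be estimated numerically.

\subsection{Three Elementary Estimates}

First, if $x\in X$ and $z,z'\in\mathbb{C}^n$ have sup norm at most $e^{-\lambda t}$, then Gronwall's inequality shows that $\Phi_t(x+z)$ is defined, is holomorphic in $z$, and satisfies
\begin{equation}\label{eq:tube}
\|\Phi_t(x+z)-\Phi_t(x+z')\|_\infty\le e^{\lambda t}\|z-z'\|_\infty .
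\end{equation}
Second, set $\tau=2^{-p-3}$. By Picard iteration, for $x\in X$ the solution extends holomorphically to the complex times $|t|\le4\tau$, and
\begin{equation}\label{eq:disc}
\|\Phi_t(x)\|_\infty\le2\qquad\text{for }|t|\le4\tau .
\end{equation}
Third, a real polynomial $\pi$ of degree at most $D$ in one variable has at most $D$ intervals of monotonicity. Hence, for $\gamma>0$,
\begin{equation}\label{eq:sublevel}
\big|\{z\in\R:\ |\pi(z)|\le\epsilon,\ |\pi'(z)|\ge\gamma\}\big|\le2D\epsilon/\gamma .
\end{equation}

\section{Sparse Optimization and Recovery Guarantees}\label{sec:theory}

Let $\widetilde A$ and $\widetilde V$ be built from measured states and velocities. We recover $c$ by solving
\begin{equation}\label{eq:P0}
\min_{c'}\ \|\widetilde Ac'-\widetilde V\|_2\quad\text{subject to}\quad\|c'\|_0\le s,\quad\|c'\|_1\le1.\tag{P$_0$}
\end{equation}
The problem is convex when $s=N$. Its analysis reduces to a lower bound for $A$ on $2s$-sparse vectors.

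\subsection{Exact Recovery from One Snapshot}

We begin with two lemmas. Both also hold on the infinite lattice $\Z$, with the same proofs.

\begin{lemma}\label{lem:zeroone}
If $\mu$ is ergodic for the flow and $Q$ is a polynomial, then $\mu(Q=0)$ is $0$ or $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:disc}, the function $t\mapsto Q(\Phi_tu)$ is analytic. It therefore vanishes identically or on a countable set. By invariance and Fubini's theorem, $\{Q=0\}$ differs by a null set from the invariant set $\{u:Q(\Phi_tu)\equiv0\}$.
\end{proof}

The next lemma is the classical Casoratian criterion of difference algebra \cite{Levin}.

\begin{lemma}\label{lem:casorati}
Let $\psi_1,\dots,\psi_k$ be linearly independent polynomials. Suppose that some variable appears in none of the $\psi_i^{[j]}$, $1\le i,j\le k$. Then $\det(\psi_i^{[j]})_{i,j\le k}$ is a nonzero polynomial.
\end{lemma}

\begin{proof}
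Take a counterexample with $k$ minimal, so that $k\ge2$. By Cramer's rule there are unique rational functions $r_i$ such that $\psi_k^{[j]}=\sum_{i<k}r_i\psi_i^{[j]}$ for $1\le j\le k-1$. Since the determinant vanishes, this identity also holds for $j=k$. Thus both $(r_i)$ and $(r_i^{[1]})$ solve the invertible system given by $2\le j\le k$, and so $r_i=r_i^{[1]}$. A shift-invariant rational function that omits one variable is constant. This contradicts linear independence.
\end{proof}

\begin{theorem}\label{thm:exact}
Let the system be cyclic, and let $\mu$ be ergodic for the flow and invariant under the shift. Suppose that either
\begin{enumerate}
\item[(a)] the dictionary is $\Dic_w$ and $\dim X>2w+s+1$; or
\item[(b)] the dictionary is full, $n$ is prime, and $\dim X>5n^{1-1/q}$, where $q=2ps(s+1)$.
\end{enumerate}
Then for $\mu$-almost every state $u$, the polynomial $F$ is the only combination of at most $s$ candidates that matches the velocities $\dot u_1,\dots,\dot u_{s+1}$ at $u$.
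\end{theorem}

\begin{proof}
Let $I$ be the ideal of polynomials that vanish $\mu$-almost everywhere. It is prime by Lemma~\ref{lem:zeroone}, and it is shift-invariant. So the shift acts as an automorphism of the fraction field of $\R[u]/I$. Let $d$ be the transcendence degree of this field over $\R$. The set $X$ lies in the zero set of $I$, a real algebraic set of dimension at most $d$. Bounded parts of such a set have box dimension at most $d$ \cite{YC}. Hence $\dim X\le d\le n$.

Let $g$ be coprime to $n$, and let $k\le n$ be the largest integer for which $u_g,u_{2g},\dots,u_{kg}$ are algebraically independent in this field. If $k<n$, then $u_{(k+1)g}$ is algebraic over these coordinates. Applying the shift by $g$ repeatedly shows that every coordinate is algebraic over them. In all cases $k=d$. By shift invariance and Lemma~\ref{lem:zeroone}, we obtain:
\begin{center}
\emph{a nonzero polynomial whose variables lie in a progression of length $d$ and step $g$\\ is nonzero $\mu$-almost everywhere.}
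\end{center}

Now fix $s$ candidates, and let $\psi_1,\dots,\psi_k$, with $k\le s+1$, be a basis of the span of these candidates and $F$. Let $W$ be the set of sites that occur in the $\psi_i^{[j]}$, $1\le i,j\le k$. We claim that $W$ lies in a progression of length less than $d$ whose step is coprime to $n$.

In case (a), $W$ lies in an interval of $2w+s+1$ sites. In case (b), $|W|\le q$. Put $L=\lfloor(n-1)^{1/q}\rfloor\ge n^{1/q}/2$. By Dirichlet's approximation theorem, there is an integer $1\le g'\le L^q<n$ such that every element of $g'W$ is within $n/L$ of $0$ modulo $n$. So $W$ lies in a progression with step $(g')^{-1}$ and length at most $2n/L+1\le5n^{1-1/q}$. This proves the claim.

In particular $W\ne\Z_n$. By Lemma~\ref{lem:casorati} and the statement displayed above, the matrix $(\psi_i^{[j]}(u))$ is invertible almost surely. On this event, any combination of the fixed candidates that matches the velocities equals $F$. There are only finitely many choices of candidates.
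\end{proof}

By \eqref{eq:hdim}, condition (a) holds if $h_\mu>\lambda(2w+s+1)$. Condition (b) holds for extensive chaos when $s,p$ are fixed and $n$ is a large prime. The same proof shows that if $\dim X>2w+N$, then $N$ consecutive sites give an invertible matrix $A$, so that basis pursuit is also exact. The number $s+1$ cannot be lowered, because any $s$ candidates almost surely interpolate $s$ consecutive velocities.

Part (a) extends to a two-dimensional grid $\Z_M^2$. Suppose that the sites of a $k\times k$ box are algebraically dependent. By translation, every site outside a boundary layer of width $k$ is then algebraic over the lexicographically earlier sites, so $d\le4kM$. It therefore suffices that $\dim X>4(2w+s+1)M$, out of a possible $M^2$.

For SRB measures, a similar count can be made on tangent spaces. Absolute continuity of projected SRB measures was studied by Bonetto, Kupiainen and Lebowitz \cite{BKL} for weakly coupled cat maps.

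\begin{proposition}\label{prop:density}
Let the system be cyclic, and let $\mu$ be an ergodic, shift-invariant SRB measure with $k$ positive Lyapunov exponents, counted with multiplicity. Then the law of any $k$ consecutive coordinates is absolutely continuous on $\R^k$.
\end{proposition}

\begin{proof}
Let $E(u)$ be the $k$-dimensional unstable Oseledets subspace. For a set $J$ of sites, let $r_J(u)$ be the rank of the projection of $E(u)$ onto the coordinates in $J$. Since $E(\Phi_tu)=D\Phi_t(u)E(u)$ and $D\Phi_t(u)$ is analytic in $t$, the rank $r_J(\Phi_tu)$ equals its maximum over $t$ outside a countable set of times. As in Lemma~\ref{lem:zeroone}, $r_J$ is almost everywhere constant. This constant does not change when $J$ is shifted.

Write $r_i$ for its value when $J=\{1,\dots,i\}$, with $r_0=0$. If $r_{i+1}=r_i$, then almost surely every coordinate on $E(u)$ is a linear combination of the $i$ preceding ones, which gives $k\le i$. Hence $r_k=k$. So the projection onto $k$ consecutive sites is a local diffeomorphism of the unstable manifold at almost every point. The preimage of a Lebesgue null set meets these regular points in a set of zero leaf volume. By the SRB property, it is $\mu$-null.
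\end{proof}

Thus every almost-sure guarantee for a uniformly random block of $k$ sites also holds on the attractor, including guarantees for non-polynomial dictionaries.

\subsection{Entropy at a Finite Resolution}

For stability we need to see the entropy at a resolution that does not depend on $n$. Let $H$ denote Shannon entropy with respect to $\mu$. For an integer $T\ge1$, let $\xi_T$ be the partition of $X$ by the grid of half-open cubes with side $e^{-4\lambda T}$. The next theorem uses only \eqref{eq:normal}.

\begin{theorem}\label{thm:entropy}
For every invariant measure $\mu$ and every integer $T\ge1$,
\begin{equation*}
H(\xi_T)\ge T\,h_\mu-C\,n\log(2T).
\end{equation*}
\end{theorem}

In fixed dimension, bounds of this kind go back to Yomdin \cite{Yomdin}; see \cite{BLY,BN} for rates in the analytic case. The point here is that the error is linear in $n$. We use Yomdin's idea of approximating the dynamics by polynomials in a small tube, and Gromov's idea of bounding entropy by degree \cite{Gromov}. Warren's bound on sign patterns takes the place of the usual reparametrization lemma.

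\begin{proof}
Let $h(\Psi,\zeta)$ be the entropy of a map $\Psi$ with respect to a partition $\zeta$, and let $g(T)=h(\Phi_T,\xi_T)/T$. Since $Tg(T)\le H(\xi_T)$, it is enough to prove that
\begin{equation}\label{eq:twoclaims}
\liminf_{T\to\infty}g(T)\ge h_\mu\qquad\text{and}\qquad g(2T)\le g(T)+Cn\,\frac{\log(2T)}{T}.
\end{equation}
Summing the second inequality over $T,2T,4T,\dots$ then gives the theorem.

For the first claim, fix a finite partition $\zeta$. By Theorem~\ref{q:entropy},
\begin{equation*}
T\,h(\Phi_1,\zeta)\le h(\Phi_T,\xi_T)+\sum_{i=0}^{T-1}H(\zeta\mid\Phi_i\xi_T).
\end{equation*}
By \eqref{eq:tube}, the atoms of $\Phi_i\xi_T$ have diameter at most $e^{-3\lambda T}$. So the terms of the sum tend to zero uniformly in $i$ as $T\to\infty$. Dividing by $T$ and taking the supremum over $\zeta$ proves the claim.

For the second claim, set $\Psi=\Phi_{2T}$ and $r=e^{-2\lambda T}\le1/4$. The cubes of $\xi_T$ have side $r^2$ and those of $\xi_{2T}$ have side $r^4$. Consider the itineraries of length $T$,
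\begin{equation*}
\zeta=\bigvee_{k=0}^{T-1}\Psi^{-k}\xi_T,\qquad\zeta'=\bigvee_{k=0}^{T-1}\Psi^{-k}\xi_{2T}.
\end{equation*}
By Theorem~\ref{q:entropy},
\begin{equation}\label{eq:refine}
h(\Psi,\xi_{2T})\le h(\Psi,\xi_T)+\frac{H(\zeta'\mid\zeta)}{T}\le2h(\Phi_T,\xi_T)+\frac{H(\zeta'\mid\zeta)}{T}.
\end{equation}
We count the atoms of $\zeta'$ that meet a given atom of $\zeta$.

Fix a point $x$ of that atom, and let $x_k=\Psi^kx$ and $\Psi_k(z)=\Psi(x_k+z)-x_{k+1}$. By \eqref{eq:tube}, on the polydisc $\|z\|_\infty\le r$ the map $\Psi_k$ is holomorphic, bounded by $1$ and $r^{-1}$-Lipschitz. Let $\Pi_k$ be its Taylor polynomial of degree $D=2T+8$ at the origin. Cauchy's estimate on complex lines through the origin gives
\begin{equation*}
\|\Psi_k(z)-\Pi_k(z)\|_\infty\le\sum_{i>D}(2r)^i\le(2r)^D\le r^{T+4}\qquad\text{for }\|z\|_\infty\le2r^2 .
\end{equation*}
Let $x+z_0$ be any point of the atom. Its displacements $z_{k+1}=\Psi_k(z_k)$ satisfy $\|z_k\|_\infty\le r^2$ for $k<T$. Define $e_0=z_0$ and $e_{k+1}=\Pi_k(e_k)$. As long as $\|e_k\|_\infty\le2r^2$, we have
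\begin{equation*}
\|e_{k+1}-z_{k+1}\|_\infty\le r^{-1}\|e_k-z_k\|_\infty+r^{T+4}.
\end{equation*}
By induction, $\|e_k-z_k\|_\infty\le r^{T+4-k}\le r^4$ and $\|e_k\|_\infty\le2r^2$ for all $k<T$.

Each coordinate of $x_k+e_k$ is a real polynomial of degree at most $D^T$ in $z_0\in\R^n$. Its cell in the grid of side $r^4$ is determined by comparing it with at most $5r^{-2}$ fixed grid values. The cells of all these coordinates are therefore determined by the signs of at most $5nTr^{-2}$ polynomials in $n$ variables. By Theorem~\ref{q:warren}, there are at most $(40e\,TD^Tr^{-2})^n$ possibilities. Each coordinate of the true point $x_k+z_k$ lies in the same cell as its approximation or in an adjacent one. Hence
\begin{equation*}
H(\zeta'\mid\zeta)\le nT\log3+n\log\big(40e\,TD^Tr^{-2}\big)\le CnT\log(2T).
\end{equation*}
Inserting this in \eqref{eq:refine} and dividing by $2T$ proves the second claim in \eqref{eq:twoclaims}.
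\end{proof}

\subsection{Conditioning of the Dictionary}

Throughout this subsection we write $b=4\lambda T$ and $\epsilon=e^{-b}$, and we number the sites $1,\dots,n$. Let $\omega_y$ be the cell of length $\epsilon$ that contains $u_y$. It takes at most $4/\epsilon\le e^{b+2}$ values. If $h_\mu\ge hn$, then Theorem~\ref{thm:entropy} and the chain rule give
\begin{equation}\label{eq:lower}
\frac1n\sum_{y=1}^nH(\omega_y\mid\omega_1,\dots,\omega_{y-1})\ge\frac{hb}{4\lambda}-C\log b .
\end{equation}
The next lemma shows how an approximate relation makes the terms on the left small.

\begin{lemma}\label{lem:count}
Let $G$ be a polynomial of degree at most $D\ge1$ in $u_1,\dots,u_y$. Suppose that $G$ and $\partial_yG$ are $\Gamma$-Lipschitz for the sup norm on $[-2,2]^y$, with $\Gamma\ge1$, and let $\gamma>0$. Given $\omega_1,\dots,\omega_{y-1}$, at most $8D\Gamma/\gamma$ values of $\omega_y$ are compatible with
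\begin{equation*}
u\in[-1,1]^n,\qquad|G(u)|\le\Gamma\epsilon,\qquad|\partial_yG(u)|\ge\gamma .
\end{equation*}
\end{lemma}

\begin{proof}
If $\gamma<2\Gamma\epsilon$, the bound $4/\epsilon$ is enough. Otherwise, fix a point $v$ in the given cells. On the whole of each compatible cell, the polynomial $\pi(z)=G(v,z)$ satisfies $|\pi|\le2\Gamma\epsilon$ and $|\pi'|\ge\gamma/2$. By \eqref{eq:sublevel}, these cells have total length at most $8D\Gamma\epsilon/\gamma$.
\end{proof}

Our first conditioning result allows any local stencil.

\begin{theorem}\label{thm:limit}
Fix $F$ in the span of $\Dic_w$ and $h>0$. Along a sequence $n\to\infty$, let $\mu_n$ be flow-invariant and shift-invariant measures for $\dot u_j=F^{[j]}(u)$ on $\Z_n$ that satisfy \eqref{eq:normal} and $h_{\mu_n}\ge hn$. Suppose that their finite-dimensional marginals converge weakly to those of a measure $\nu$ on $[-1,1]^{\Z}$ that is invariant and ergodic for the same equation on $\Z$.

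Then for every $k\le N$ and $\delta>0$ there is $\kappa>0$ with the following property. For all large $n$, with $\mu_n$-probability at least $1-\delta$,
\begin{equation}\label{eq:block}
\sum_{j=1}^kP^{[j]}(u)^2\ge\kappa^2\|P\|^2\qquad\text{for every combination $P$ of $k$ elements of $\Dic_w$.}
\end{equation}
\end{theorem}

\begin{proof}
We first show that every nonzero polynomial is nonzero $\nu$-almost everywhere. If not, Lemma~\ref{lem:zeroone} gives a nonzero polynomial $G$ of least degree $D$ that vanishes almost everywhere. It is not constant. Let $G'$ be its derivative with respect to its rightmost variable. By minimality and Lemma~\ref{lem:zeroone}, $G'\ne0$ almost everywhere.

Given $\delta'>0$, choose $\gamma\in(0,1)$ with $\nu(|G'|>\gamma)>1-\delta'$. Fix $b$. The set $\{|G|<\epsilon,\ |G'|>\gamma\}$ is open and involves finitely many sites. For large $n$, it and all its shifts therefore have $\mu_n$-measure greater than $1-\delta'$. For all but a bounded number of sites $y$, we can apply Lemma~\ref{lem:count} to the shift of $G$ whose rightmost variable is $u_y$. Conditioning on whether the shifted event occurs gives
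\begin{equation*}
H(\omega_y\mid\omega_1,\dots,\omega_{y-1})\le\log2+\log(8D\Gamma/\gamma)+\delta'(b+2),
\end{equation*}
where $\Gamma$ depends only on $G$. Insert this in \eqref{eq:lower}, let $n\to\infty$, divide by $b$, and let $b\to\infty$. We obtain $h\le4\lambda\delta'$, which is false for small $\delta'$.

By Lemma~\ref{lem:casorati}, for each choice of $k$ candidates the matrix $(\phi_i^{[j]}(u))_{i,j\le k}$ is now invertible $\nu$-almost everywhere. So the minimum of the left side of \eqref{eq:block} over $\|P\|=1$ is positive $\nu$-almost everywhere. It is also a continuous function of finitely many coordinates. Choose $\kappa$ so that it exceeds $\kappa^2$ with $\nu$-probability greater than $1-\delta$, and use weak convergence.
\end{proof}

We now remove all ergodicity assumptions and make the constants explicit. Call the system a \emph{chain} if $f_j$ depends only on $u_{j-w},\dots,u_{j+1}$. It need not be cyclic. In a chain, a relation can be moved to the right by differentiating it in time. The following lemma controls the loss in one differentiation.

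\begin{lemma}\label{lem:derivative}
Let $\mu$ be invariant and let $G$ be a polynomial of degree at most $D$. For $\rho>0$ and $R\ge2$,
\begin{equation*}
\mu\big(|G|\le\rho,\ |\Lie G|>R\rho\big)\le\frac CR\Big(D+\log\big(2+\|G\|/\rho\big)\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $u\in X$. By \eqref{eq:disc}, the function $t\mapsto G(\Phi_tu)$ is bounded by $B=2^D\|G\|$ on $|t|\le4\tau$. Let $\pi$ be its Taylor polynomial of degree $D'=\lceil\log_2(2+B/(\tau\rho))\rceil$. The remainder is at most $B2^{-D'}$ on $|t|\le2\tau$. By Cauchy's estimate, the remainder and its derivative are both at most $\rho$ on $[0,\tau]$.

At any time in $[0,\tau]$ when the event occurs, we thus have $|\pi|\le2\rho$ and $|\pi'|\ge R\rho/2$. By \eqref{eq:sublevel}, these times have measure at most $8D'/R$. Integrate over $u$ and use invariance.
\end{proof}

\begin{theorem}\label{thm:smallball}
Let $c_0=1/(200\lambda)$. Consider a chain and an invariant measure $\mu$ that satisfy \eqref{eq:normal}. Suppose that for some $h>0$ and $a\in(0,1]$,
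\begin{equation}\label{eq:hyp}
h_\mu\ge hn,\qquad n\ge\frac{w^2}{c_0h},\qquad\frac1n\sum_j\mu\big(|\partial_{j+1}f_j|<a\big)\le\frac{c_0h}{w}.
\end{equation}
For each $j$, let $P_j$ be a polynomial in $u_{j-w},\dots,u_{j+w}$ of degree at most $p$, with at most $s$ terms and $\|P_j\|=1$. Then
\begin{equation}\label{eq:smallball}
\frac1n\sum_j\mu\big(|P_j|\ge\kappa_s\big)\ge c_0h,\qquad\text{where}\quad\kappa_s=\exp\big(-w^2\log(e/a)\,e^{Cs/h}\big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $s\le N$. Let $b\ge w^2$ also be larger than a suitable constant $C$. Then $s\le b^p$ and $s(s+1)\epsilon<1$. Put
\begin{equation*}
\theta(b)=\frac1n\sum_j\mu(|P_j|>\epsilon).
\end{equation*}
We bound the terms in \eqref{eq:lower} from above. Fix a site $y>4w^2$ and let $P=P_{y-w}$, which involves only the sites $y-2w,\dots,y$.

\emph{Step 1: Successive derivatives.} Let $Q_0$ be the sum of the terms of $P$ whose coefficients exceed $\epsilon$ in modulus. It is nonzero, since some coefficient has modulus at least $1/s$. While $Q_i$ is not constant, let $x_i$ be its rightmost site and set $Q_{i+1}=\partial_{x_i}Q_i$. After at most $p$ steps we reach a constant. This constant is a positive integer multiple of a coefficient of $Q_0$, so its modulus exceeds $\epsilon$.

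Suppose that $|P(u)|\le\epsilon$. Then $|Q_0(u)|\le(s+1)\epsilon<1/s$, so $Q_0$ is not constant. Let $i=i(u)\ge0$ be the least index with $|Q_{i+1}(u)|>\epsilon$. Then
\begin{equation}\label{eq:crossing}
|Q_i(u)|\le(s+1)\epsilon,\qquad\beta:=\log^+\frac1{|Q_{i+1}(u)|}<b .
\end{equation}

\emph{Step 2: Moving the relation to the site $y$.} Let $G_i=\Lie^{\,y-x_i}Q_i$, and note that $0\le y-x_i\le2w$. Each application of $\Lie$ extends the set of variables by at most one site to the right and $w$ sites to the left. Since $y>4w^2$, the polynomial $G_i$ involves only $u_1,\dots,u_y$. Among the $f_j$ that occur in each application, only the rightmost contains the new variable. By induction,
\begin{equation}\label{eq:triangular}
\partial_yG_i=Q_{i+1}\prod_{l=x_i}^{y-1}\partial_{l+1}f_l .
\end{equation}
This is the triangular structure familiar from nonlinear observability.

For any polynomial $G$ we have $\|\Lie G\|\le(\deg G)\|G\|$ and $\deg\Lie G\le\deg G+p-1$. Hence, for $k\le2w$, the polynomial $\Lie^kQ_i$ has degree at most $3pw$ and norm at most $b^{Cw}$. Both $G_i$ and $\partial_yG_i$ are therefore $b^{Cw}$-Lipschitz on $[-2,2]^y$.

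Call $u$ \emph{good} for $y$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $|P(u)|\le\epsilon$.
\item[(ii)] $|\partial_{l+1}f_l(u)|\ge a$ for $y-2w\le l<y$.
\item[(iii)] For each nonconstant $Q_i$ with $|Q_i(u)|\le(s+1)\epsilon$, and each $k\le2w$, we have $|\Lie^kQ_i(u)|\le b^{2k}(s+1)\epsilon$.
\end{enumerate}
If (iii) fails, consider the first $k$ at which it fails. Lemma~\ref{lem:derivative} with $R=b^2$ bounds the probability of this, for given $i$ and $k$, by $C(b+w\log b)/b^2\le C/b$. So (iii) fails with probability at most $Cw/b$. Using \eqref{eq:hyp} for (ii), we get
\begin{equation}\label{eq:bad}
\frac1n\sum_{y>4w^2}\mu(u\text{ is not good for }y)\le\theta(b)+2c_0h+\frac{Cw}{b}.
\end{equation}

\emph{Step 3: Compressing the snapshot.} If $u$ is good for $y$, then \eqref{eq:crossing} and \eqref{eq:triangular} give, with $i=i(u)$,
\begin{equation*}
|G_i(u)|\le b^{Cw}\epsilon,\qquad|\partial_yG_i(u)|\ge a^{2w}e^{-\lceil\beta\rceil}.
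\end{equation*}
Let $\beta_y(b)$ equal $\beta$ when $u$ is good for $y$, and $0$ otherwise. Attach to $u$ a label that records whether it is good and, if so, the pair $(i,\lceil\beta\rceil)$. The label takes at most $p(b+2)+1$ values. Conditioning on it and applying Lemma~\ref{lem:count}, we find
\begin{equation*}
H(\omega_y\mid\omega_1,\dots,\omega_{y-1})\le Cw\log(b/a)+\mathbb{E}\,\beta_y(b)+(b+2)\,\mu(u\text{ is not good for }y).
\end{equation*}
Each of the first $4w^2\le4c_0hn$ sites contributes at most $b+2\le2b$. Combining this with \eqref{eq:lower} and \eqref{eq:bad}, and dividing by $b$, gives
\begin{equation}\label{eq:onescale}
\frac h{4\lambda}\le2\theta(b)+12c_0h+\frac{Cw\log(b/a)}{b}+\frac1n\sum_{y>4w^2}\frac{\mathbb{E}\,\beta_y(b)}{b}.
\end{equation}

\emph{Step 4: Averaging over resolutions.} The last term in \eqref{eq:onescale} need not be small for a given $b$, but it is small on average. Let $T_0=\lceil C_1w^2h^{-2}\log(e/a)\rceil$ and $b_l=4\lambda\,2^lT_0$ for $0\le l<L$, where $L=\lceil40\lambda ps/h\rceil$. Recall that $h\le\lambda$. If $C_1=C_1(p)$ is large, then every $b_l$ is admissible above, and the third term in \eqref{eq:onescale} is at most $h/(20\lambda)$.

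Fix $y$ and $u$. As $b$ varies, $Q_0$ takes at most $s$ different values. So at most $ps$ polynomials $Q$ ever occur as $Q_{i+1}$. Each has a fixed value $\beta_Q=\log^+(1/|Q(u)|)$, and by \eqref{eq:crossing} it is used only when $b_l>\beta_Q$. Therefore
\begin{equation*}
\sum_{l=0}^{L-1}\frac{\beta_y(b_l)}{b_l}\le\sum_Q\ \sum_{l:\,b_l>\beta_Q}\frac{\beta_Q}{b_l}\le2ps .
\end{equation*}
Average \eqref{eq:onescale} over $l$. The last term becomes at most $2ps/L\le h/(20\lambda)$. Since $\theta$ is nondecreasing,
\begin{equation*}
2\theta(b_{L-1})\ge\Big(\frac14-\frac{12}{200}-\frac1{20}-\frac1{20}\Big)\frac h\lambda\ge2c_0h .
\end{equation*}
Finally, $b_{L-1}\le w^2\log(e/a)\,e^{Cs/h}$, which proves \eqref{eq:smallball}.
\end{proof}

\subsection{Recovery Guarantee and Error Bounds}

We can now return to Problem \eqref{eq:P0}. Assume that every measured state coordinate and velocity has error at most $\eta$, and that the measured states are clipped to $[-1,1]$. The errors may be adversarial. Let $c^\#$ be any minimizer.

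\begin{theorem}\label{thm:recovery}
Consider a cyclic system in which $F$ is a combination of at most $s$ elements of $\Dic_w$, and let $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] Under the assumptions of Theorem~\ref{thm:limit}, use $k=\min\{2s,N\}$ consecutive sites of one snapshot drawn from $\mu_n$. For all large $n$, with probability at least $1-\delta$,
\begin{equation*}
\|c^\#-c\|_1\le6p\sqrt k\,\eta/\kappa,
\end{equation*}
where $\kappa$ is the constant in \eqref{eq:block}.
\item[(b)] Let the system be a chain, and let $\mu$ satisfy \eqref{eq:normal} and \eqref{eq:hyp}. Let $u(t)$ be a trajectory in $[-1,1]^n$ whose time averages converge weakly to $\mu$. Draw $m$ samples independently and uniformly from $[0,T_*]\times\Z_n$, where
\begin{equation}\label{eq:m}
m\ge\frac Ch\Big(s\log\frac{2\lambda N}{h}+\log\frac1\delta\Big).
\end{equation}
For all sufficiently large $T_*$, with probability at least $1-\delta$,
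\begin{equation*}
\|c^\#-c\|_1\le\frac{C\eta}{\kappa_{2s}\sqrt h}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there are $m$ rows. The entries of $\widetilde A-A$ are at most $p\eta$ in modulus, so $\|\widetilde Ac-\widetilde V\|_2\le(p+1)\eta\sqrt m$. Since $c$ is feasible, $c^\#$ satisfies the same bound. As $\|c^\#-c\|_1\le2$, it follows that
\begin{equation}\label{eq:residual}
\|A(c^\#-c)\|_2\le\big(2(p+1)+2p\big)\eta\sqrt m\le6p\,\eta\sqrt m .
\end{equation}
The vector $c^\#-c$ has at most $2s$ nonzero entries. Part (a) now follows from \eqref{eq:block}.

For part (b) we use the small-ball method \cite{Mendelson}. Let $\mathcal P$ be the compact set of combinations $P$ of at most $2s$ candidates with $\|P\|=1$. Choose a continuous $\chi$ with
\begin{equation*}
\mathbf 1\{|z|\ge\kappa_{2s}\}\le\chi(z)\le\mathbf 1\{|z|\ge\kappa_{2s}/2\}.
\end{equation*}
The functions $\chi\circ P^{[j]}$, for $P\in\mathcal P$, are equicontinuous, so their time averages converge uniformly. Apply Theorem~\ref{thm:smallball} with $P_j=P^{[j]}$. For large $T_*$ and every $P\in\mathcal P$, one sample then falls in
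\begin{equation*}
B_P=\{(t,j):|P^{[j]}(u(t))|\ge\kappa_{2s}/2\}
\end{equation*}
with probability at least $q=c_0h/2$.

For a fixed support, the trace of $B_P$ on $2m$ points is determined by the signs of $4m$ affine functions of $2s$ coefficients. By Theorem~\ref{q:warren}, the sets $B_P$ have at most $(16eNm/s)^{2s}$ traces in total. By Theorem~\ref{q:vc}, every $B_P$ contains at least $qm/2$ samples, except with probability
\begin{equation*}
4\,(16eNm/s)^{2s}e^{-qm/16}.
\end{equation*}
This is at most $\delta$ under \eqref{eq:m}. Outside this event, $\|Ac'\|_2^2\ge qm\kappa_{2s}^2\|c'\|_1^2/8$ for all $2s$-sparse $c'$. Combine this with \eqref{eq:residual}.
\end{proof}

In both parts, neither the number of samples nor the error bound depends on $n$. If the error bound is less than half of the smallest nonzero $|c_i|$, then thresholding $c^\#$ identifies the terms of the equation, as in \cite{STWZ}.

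\section{Examples and Discussion}\label{sec:examples}

\subsection{The Lorenz 96 Equation}

The system
\begin{equation*}
\dot u_j=u_{j-1}(u_{j+1}-u_{j-2})-u_j+F_0
\end{equation*}
is a cyclic chain with $s=4$ and $w=2$. Theorem~\ref{thm:exact} applies to any ergodic, shift-invariant measure whose support has dimension greater than $9$. Five velocities from one snapshot then identify the equation among all four-term polynomials on five sites, of any fixed degree. For $n=40$ and $F_0=8$, the computed attractor has $13$ positive Lyapunov exponents and Kaplan--Yorke dimension about $27$ \cite{LE}. This is well above $9$, and well below the value $38$ required in \cite{Shumaylov}.

Extensive chaos in this model is reported in \cite{KP}. The coupling $\partial_{j+1}f_j$ is $u_{j-1}$, so the last condition in \eqref{eq:hyp} only asks that the one-site distribution put little mass near zero.

\subsection{Chains of Oscillators}

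Consider $\ddot q_i=G(q_{i-1},q_i,q_{i+1},\dot q_i)$ with $G$ polynomial. This includes the Fermi--Pasta--Ulam--Tsingou and Klein--Gordon lattices, with or without damping and constant forcing. In the ordering $q_1,\dot q_1,q_2,\dot q_2,\dots$, the system is a chain whose couplings, before rescaling, are $1$ and $\partial G/\partial q_{i+1}$. Theorem~\ref{thm:smallball} applies, with the same test polynomial assigned to both coordinates of each oscillator. So it covers these two-component systems as well.

\subsection{Discussion}

\emph{Systems without symmetry.} In Theorem~\ref{thm:smallball}, take $P_j$ to minimize $\int P^2d\mu$ among the admissible polynomials at site $j$. It follows that in any chain satisfying \eqref{eq:hyp}, at least $c_0hn/2$ sites have $\int P^2d\mu\ge c_0h\kappa_s^2/2$ for all admissible $P$. The cyclic condition is needed only to transfer what is learned at these sites to the others.

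\emph{The role of the hypotheses.} Some dimension threshold is needed in Theorem~\ref{thm:exact}. If $k\le2w$ divides $n$, then the $k$-periodic states form an invariant subspace on which two candidates coincide. The probability in \eqref{eq:smallball} cannot be better than linear in $h$: mixing a chaotic measure with an equilibrium at the origin scales both the entropy and $\mu(u_j\ne0)$ by the same weight.

Entropy alone does not give stability for general stencils. Interleave two identical copies of an extensively chaotic chain and start them from the same state. The result is extensively chaotic, yet $(u_j-u_{j+1})(u_{j+1}-u_{j+2})=0$ at every site. This system is not a chain, and its shift-averaged measure is not ergodic.

\emph{Limitations.} We have not verified the dimension, entropy, ergodicity or uniform amplitude hypotheses for Lorenz 96 or for the oscillator chains. The constant $\kappa_s$ is doubly exponential in $s/h$, and we do not expect it to be sharp. The constant in Theorem~\ref{thm:limit} is not explicit. The stability results concern the localized dictionary, and the count $O(s\log N)$ is proved for Problem \eqref{eq:P0}, not for basis pursuit. Finally, the time $T_*$ is not quantified, since we assume no rate of convergence for time averages.

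\section{Conclusion and Future Directions}\label{sec:conclusion}

For structured polynomial systems, the randomness that earlier guarantees placed in the initial data can be supplied by the dynamics. An ergodic, shift-invariant measure whose dimension exceeds a fixed threshold gives exact recovery from one snapshot. Extensive entropy, together with either an ergodic limit or a chain structure, gives stability that is uniform in the size of the system.

Several questions remain. It is natural to ask whether $\log(1/\kappa_s)$ can be made polynomial in $s/h$, and whether the uniform amplitude bound can be replaced by moment bounds. General multi-component systems can have invariant constraints that remove one component while the others remain chaotic, and it would be useful to know when these are absent. An analogue of Theorem~\ref{thm:entropy} for dissipative partial differential equations would be the first step toward equations such as Kuramoto--Sivashinsky.

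\section*{Appendix}

We state the published results used in the proofs.

\begin{quoted}[Warren \cite{Warren}, in the form given in \cite{GJ}]\label{q:warren}
A family of $M\ge k$ real polynomials of degree at most $D\ge1$ in $k$ variables has at most $(8eDM/k)^k$ sign patterns in $\{-,0,+\}^M$.
\end{quoted}

\begin{quoted}[Properties of entropy; see \cite{Walters}, Chapter 4 and the proof of Theorem 8.3]\label{q:entropy}
Let $\Psi$ preserve a Borel probability measure on a compact metric space, and let $\zeta,\zeta'$ be finite measurable partitions. Then $h(\Psi,\zeta')\le h(\Psi,\zeta)+H(\zeta'\mid\zeta)$, and for every integer $M\ge1$,
\begin{equation*}
h\Big(\Psi^M,\bigvee_{k=0}^{M-1}\Psi^{-k}\zeta\Big)=M\,h(\Psi,\zeta).
\end{equation*}
For fixed $\zeta'$, the conditional entropy $H(\zeta'\mid\zeta)$ tends to zero as the largest diameter of an atom of $\zeta$ tends to zero.
\end{quoted}

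\begin{quoted}[Vapnik and Chervonenkis; see \cite{AST}]\label{q:vc}
Let $\mathcal B$ be a suitably measurable class of events with at most $\Pi$ traces on any $2m$ points. Let $\mathbb{P}_m$ be the empirical measure of $m$ independent samples from $\mathbb{P}$. For $t>0$, with probability at least $1-4\Pi e^{-mt^2/4}$, every $B\in\mathcal B$ satisfies $\mathbb{P}_m(B)\ge\mathbb{P}(B)-t\sqrt{\mathbb{P}(B)}$.
\end{quoted}

The last result was applied with $t=\sqrt q/2$.

\end{document}
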